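# COXETER GROUPS, ITERATED 2-COMPLETION AND SCHUPP'S THEOREM

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Schupp proved that, for a large class of Coxeter groups, a single quadratic time algorithm computes an automaton and a quasiconvexity constant for any finitely generated subgroup, decides membership and finiteness of index and, under a divisibility condition, produces separating finite quotients. We give a short proof which works directly from the presentation. One completion step, repeated indefinitely, builds the whole coset graph and makes normal forms and small cancellation theory unnecessary.

## §1. Introduction.

Most questions about a finitely generated subgroup of a free group can be answered by inspecting its folded graph [St]. The examples of Rips [R] show that nothing of the kind holds for small cancellation groups in general. McCammond and Wise [M-W] found that a finite graph does suffice when adding a nearly complete relator always decreases a "perimeter". Schupp [S] applied their method to Coxeter groups and obtained Theorem I below.

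Schupp's proof begins by using perimeter reduction to produce a graph $\Delta_1$, which is enlarged to a "2-completion" $\Delta_2$ by attaching cycles, folding, and attaching further cycles. The Dehn convexity of $\Delta_2$ comes from Greendlinger's Lemma and an analysis of equality diagrams. The criterion for finite index comes from a normal form theorem and a case analysis which produces an element with no positive power in the subgroup.

We keep the first stage and change what follows. Given $\Delta_1$, we attach *every* missing edge and then complete the relator cycles through the old vertices. No folding is needed, and the result is a 2-completion. The main point is that this step can be repeated for ever, and the union of the resulting graphs is the coset graph of the subgroup. Membership, index and Dehn convexity can then each be read off in a few lines. The algorithm itself takes the step only once.

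The perimeter argument below is that of [M-W] and [S], arranged to allow for loops, and the permutations used for separability are Schupp's. The iteration is a coset enumeration [T-C] in which no coincidences occur. Building a graph in layers and examining the outermost part of a closed path goes back to Dehn's work on surface groups [D].

Later work has gone in other directions. Martínez-Pedroza and Wise [MP-W] extend perimeter reduction to actions with torsion and deduce quasiconvexity from disc diagrams. Subgroup graphs are constructed for quasiconvex subgroups of automatic groups in [K-M-W], and completions for subgroups of right-angled Coxeter groups in [D-L]. Haglund and Wise [H-W] use special cube complexes to separate the quasiconvex subgroups of every hyperbolic Coxeter group. Our proof does not use any of the results cited.

Throughout, $G$ is a Coxeter group of *extra-large type* on a set $A$ of $n\ge 3$ generators:
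$$G=\langle A;\ s^2,\ (st)^{m_{st}},\ s\neq t\rangle,\qquad 4\le m_{st}=m_{ts}\le\infty .$$
Write $s\sim t$ if $s\ne t$ and $m_{st}<\infty$. The *relators* are the words $ss$ and the words $(st)^{m_{st}}$ with $s\sim t$. A *triangle* is a triple of generators with $r\sim s\sim t\sim r$. Let $\rho_s$ be the number of $t$ with $s\sim t$, and put $\rho_{st}=\max\{\rho_s,\rho_t\}$. The two hypotheses of [S] are as follows.

**The Reduction Hypothesis.** *Some subset $C\subseteq A$ meets every pair $s\sim t$, and for each such pair*

(1) *$m_{st}>\frac32\rho_{st}$ if $s,t\in C$,*

(2) *$m_{st}>2\rho_s$ if $s\in C$ and $t\notin C$.*

**The Separability Condition.** *Every finite $m_{st}$ is even, and is a multiple of $3$ if $s$ and $t$ belong to a triangle.*

A word is *Dehn reduced* if it contains no subword $ss$ and no alternating subword $sts\cdots$ of length greater than $m_{st}$. A *quasiconvexity constant* for a subgroup $H$ is a number $d$ such that every prefix of a geodesic word representing an element of $H$ lies within distance $d$ of $H$.

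**Theorem I** (Schupp). *One quadratic time algorithm, whose input is a presentation of a group $G$ satisfying the Reduction Hypothesis, words $h_1,\dots,h_p$ generating a subgroup $H$, and a word $w$, does all of the following.*

(1) *It constructs a 2-complete subgroup graph $\Delta_2(H)$ which, as a finite automaton, accepts a Dehn reduced word exactly when that word represents an element of $H$.*

(2) *It finds a quasiconvexity constant for $H$.*

(3) *It determines whether $H$ has finite index.*

(4) *It determines whether $w\in H$.*

(5) *If $w\notin H$ and the Separability Condition holds, it outputs a homomorphism $\varphi$ from $G$ to a finite symmetric group with $\varphi(w)\notin\varphi(H)$.*

As in [S], "quadratic" refers to the total length $N$ of the words $h_1,\dots,h_p,w$, and the presentation contributes a polynomial factor. If $L$ is the total length of the relators, the algorithm takes $O(Ln^2N^2)$ steps and $\Delta_2(H)$ has $O(LnN)$ edges.

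## §2. The Construction.

Our graphs are connected, have a basepoint $O$, and have undirected edges labelled by generators. A loop counts as one edge at its vertex, and edges with the same label and the same endpoints are regarded as equal. A graph is *trim* if each vertex has at most one edge of each label, and *full* if each vertex has at least one. Call it *consistent* if every path labelled by a relator is closed. For the relators $ss$ this just says that the graph is trim.

A *subgroup graph* for $H$ is one in which the labels of the closed paths at $O$ represent precisely the elements of $H$. Attaching a circle labelled by a relator does not change the subgroup. Neither does identifying the ends of a path labelled by a relator, since a closed path in the quotient lifts once we insert copies of that path or its reverse.

Let $s\sim t$, and write $m=m_{st}$. An *$\{s,t\}$-string* of a finite trim graph is a component of what remains when all edges with other labels are deleted. It is *complete* if each of its vertices has both an $s$-edge and a $t$-edge. An incomplete string is either a segment, possibly a single vertex, or a segment with a loop at one end. Its longest alternating path $\alpha$ runs from end to end in the first case. In the second it starts at the free end, goes round the loop and comes back. The *length* $\ell$ of the string is the length of $\alpha$. Since $\alpha$ is never back at its starting point after a positive even number of steps, $\ell<2m$ if the graph is consistent.

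To *complete* a string of length $\ell<2m$, attach a new path $\beta$ of length $2m-\ell$, called an *arc*, so that $\alpha\beta$ is a closed path labelled by a relator. If the string has a loop, the label of $\beta$ is a palindrome of odd length, and we take $\beta$ also to run out along a segment, round a loop and back. The string becomes either a $2m$-gon or a segment with $m$ vertices and a loop at each end. In both, all alternating paths of length $2m$ are closed. Completing a string does not change the subgroup, because it amounts to attaching a relator circle and identifying the ends of paths labelled $ss$ or $tt$.

**Phase I.** Let $\Delta_0$ consist of circles at $O$ labelled $h_1,\dots,h_p$ and a stem labelled $w$ from $O$ to a vertex $T$. This is a subgroup graph for $H$. We keep the names $O$ and $T$ for the images of these vertices. Apply the following moves for as long as possible.

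(I) If a path labelled by a relator has distinct ends, identify them.

(II) If the graph is consistent and has an incomplete $\{s,t\}$-string of length at least $2m_{st}-3$, complete that string.

To see that this stops, define a *slot* to be a triple $(v,s,t)$ where $s\in C$, $s\sim t$ and $v$ is a vertex with an $s$-edge. The slot is *filled* if $(st)^{m_{st}}$ labels a closed path at $v$, and *empty* otherwise. Move (I) does not increase the number of empty slots, since every empty slot of the quotient is the image of an empty slot.

Move (II) adds an arc of length at most three. Suppose first that the string has no loop, so that it becomes a $2m$-gon.

- If $s,t\in C$, the move creates at most $6\rho_{st}$ slots, and it fills $4m$ slots which were empty or did not exist before.
- If $s\in C$ and $t\notin C$, the arc has at most two $s$-edges. The move creates at most $4\rho_s$ slots and fills $2m$.

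If the string has a loop, all four numbers are halved. In every case the Reduction Hypothesis says that more slots are filled than created, so the number of empty slots falls.

Since $\Delta_0$ has at most $2nN$ slots, move (II) occurs at most $2nN$ times. It adds at most two vertices and three edges, while move (I) removes a vertex. Hence there are $O(nN)$ moves, all on graphs of size $O(nN)$. To find the next move, test for trimness and then read each relator from each vertex as far as it will go. This takes $O(LnN)$ steps. After $O(Ln^2N^2)$ steps we therefore have a subgroup graph $\Delta_1$ for $H$ with the following property, which is our form of the one so named in [S].

**The Relator Path Property.** *The graph is consistent, and every incomplete $\{s,t\}$-string has length at most $2m_{st}-4$.*

**Phase II.** Let $\Delta$ be a finite subgroup graph with the Relator Path Property. Form $\Delta^+$ as follows.

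(a) For each vertex $v$ of $\Delta$ and each label missing at $v$, attach an edge with that label from $v$ to a new vertex. Call the edge a *spoke* and the new vertex its *tip*.

(b) Complete all the incomplete strings of the resulting graph which meet $\Delta$.

**Theorem II.** *The graph $\Delta^+$ is a consistent subgroup graph for the same subgroup, and it contains $\Delta$. Each of its incomplete $\{s,t\}$-strings has length at most $2$, with equality only if $s$ and $t$ belong to a triangle. In particular, $\Delta^+$ again has the Relator Path Property.*

*Proof.* Neither step changes the subgroup. Step (a) leaves the complete strings of $\Delta$ alone. It prolongs the path $\alpha$ of each incomplete string by a spoke at both ends (the same spoke if the string has a loop), so the length becomes at most $2m-2$. Every arc added in (b) therefore begins and ends at a tip and has length at least two. Call the other vertices of the arcs *inner*. The edges at the new vertices are as follows.

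- An inner vertex has just the two edges of its arc.
- The tip of an $r$-spoke lies in one of the strings being completed for each $t\sim r$, namely its $\{r,t\}$-string, and in no others. Besides the spoke it thus has exactly one $t$-edge for each $t\sim r$, and these edges lead to inner vertices.

So $\Delta^+$ is trim. Every string meeting $\Delta$ was either complete in $\Delta$ or has just been completed, and the paths in it labelled by relators are closed.

Now let $K$ be an $\{s,t\}$-string which misses $\Delta$. No inner vertex has degree two in $K$, for $K$ would then be the string containing its arc. If no tip has degree two in $K$ either, then $K$ has at most one edge and has length at most one. Otherwise $K$ passes through the tip of an $r$-spoke, where $r\neq s,t$ since $K$ misses $\Delta$. Then $r\sim s$ and $r\sim t$, and the two neighbours of the tip in $K$ are inner vertices, at which $K$ stops. Thus $K$ is a segment of length two and $r,s,t$ is a triangle. In neither case does $K$ contain an alternating path of length $2m$, so $\Delta^+$ is consistent. $\square$

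The proof shows that two adjacent edges of $\Delta^+$ with labels $s\sim t$ lie on a relator cycle, unless both lead to vertices of degree two and each lies on a relator cycle with the same third edge, the spoke. This is the definition of *2-complete* in [S], so $\Delta^+$ is a 2-completion of $\Delta$ in the sense of that paper.

Put
$$\Delta_{k+1}=\Delta_k^+\quad(k\ge1),\qquad \Delta_\infty=\bigcup_{k\ge1}\Delta_k .$$
The algorithm stops at $\Delta_2$, which is our $\Delta_2(H)$. (For a graph independent of $w$, take the stem to be empty.) It has $O(L)$ edges for each vertex of $\Delta_1$, hence $O(LnN)$ in all, and its transition table can be written down in $O(Ln^2N)$ steps.

Every path in $\Delta_\infty$ lies in some $\Delta_k$, so $\Delta_\infty$ is a consistent subgroup graph for $H$. It is full by step (a). Following edges therefore defines a transitive right action of $G$ on its vertices, in which $O$ has stabilizer $H$. In other words, *$\Delta_\infty$ is the coset graph of $H$.*

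**Lemma** (Dehn convexity). *A path in $\Delta_\infty$ which has a Dehn reduced label and both ends in $\Delta_2$ lies in $\Delta_2$.*

*Proof.* Otherwise, for some $k\ge2$, the path lies in $\Delta_{k+1}$ but not in $\Delta_k$. It leaves $\Delta_k$ along a spoke, labelled $s$ say. It can neither read a letter twice in succession nor end outside $\Delta_k$. So from the tip it enters the arc of some $\{s,t\}$-string and follows the whole of that arc. By Theorem II this string had length at most $2$ in $\Delta_k$, and so at most $4$ once the spokes were added. The spoke and the arc together thus spell an alternating word of length at least
$$1+(2m_{st}-4)>m_{st},$$
and the label is not Dehn reduced. $\square$

*Proof of Theorem I.*

(1) Take $O$ as the initial state and only accepting state of $\Delta_2$. Every accepted word represents an element of $H$. Conversely, a Dehn reduced word representing an element of $H$ labels a closed path at $O$ in $\Delta_\infty$, and this path lies in $\Delta_2$ by the Lemma.

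(2) Find by breadth-first search the greatest distance $d$ from $O$ to a vertex of $\Delta_2$. A geodesic word representing an element of $H$ is Dehn reduced, so each prefix $u$ of it leads from $O$ to a vertex of $\Delta_2$. Some word $z$ of length at most $d$ leads back to $O$, and then $uz\in H$. So $d$ is a quasiconvexity constant.

(3) If $\Delta_2$ is full then $\Delta_\infty=\Delta_2$, and the index of $H$ is the number of its vertices. If some $\Delta_k$ is not full, then $\Delta_{k+1}$ has a new tip, which either has degree one or is adjacent to an inner vertex. Inner vertices have degree two and $n\ge3$, so $\Delta_{k+1}$ is not full either. Hence if $\Delta_2$ is not full, every stage adds vertices and the index is infinite.

(4) The word $w$ labels a path from $O$ to $T$ in $\Delta_2$, which is a subgraph of the coset graph. So $w\in H$ if and only if $T=O$.

(5) Let $\varphi(s)$ be the permutation of the vertices of $\Delta_2$ which exchanges the ends of each $s$-edge and fixes the vertices with no $s$-edge. Clearly $\varphi(s)^2=1$. If $s\sim t$, the permutation $\varphi(s)\varphi(t)$ preserves each $\{s,t\}$-string. On a complete string its $m_{st}$-th power is trivial by consistency. By Theorem II, on an incomplete string it is the identity, a transposition or a $3$-cycle, and the last occurs only if $s$ and $t$ belong to a triangle. The Separability Condition makes its $m_{st}$-th power trivial there too. Thus $\varphi$ extends to a homomorphism on $G$. Each $\varphi(h_i)$ fixes $O$, whereas $\varphi(w)$ sends $O$ to $T\ne O$. Hence $\varphi(w)\notin\varphi(H)$.

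Each of these computations takes time linear in the size of the transition table of $\Delta_2$, so the total time is $O(Ln^2N^2)$. $\square$

The Reduction Hypothesis served only to make Phase I stop. In any group of extra-large type we may instead take $\Delta_1$ to be a segment labelled by a nonempty Dehn reduced word $w$, since its strings have length at most $m_{st}\le 2m_{st}-4$. The argument for (4) then gives $w\neq1$, which proves that Dehn's algorithm solves the word problem. Under the Separability Condition the argument for (5) gives an explicit finite quotient in which $w$ survives, as in Theorem III of [S].
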